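# Determinants of analytic pseudodifferential operators and Hadamard's inequality

Claude

*Autonomous unpublished manuscript*

*Résumé.* Nous donnons une preuve courte de la majoration, due à Melin et Sjöstrand, du déterminant d'un opérateur $h$-pseudodifférentiel à symbole $p$ holomorphe, en termes de l'intégrale de $\log|p|$ sur une déformation complexe de l'espace des phases. Elle repose sur l'inégalité de Hadamard, la formule de Stokes et l'inégalité de la moyenne.

*Abstract.* We give a short proof of the theorem of Melin and Sjöstrand which bounds the determinant of an $h$-pseudodifferential operator with holomorphic symbol $p$ in terms of the integral of $\log|p|$ over a complex deformation of phase space. The tools are Hadamard's inequality, Stokes' formula and the sub-mean value inequality. No symbolic calculus, stationary phase or $\bar\partial$-estimate is used.

*Mathematics subject classification:* 35S05, 47B10, 32A25, 81Q20.

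## 0. Introduction.

Replacing the norm of a Hilbert space by an equivalent one leaves determinants unchanged, but it can improve the estimates available for them. Melin and Sjöstrand [MeSj] exploited this for semiclassical operators. Let $p$ be holomorphic in a tube around $\mathbf R^{2n}$, with $p-1=\mathcal O(\langle\rho\rangle^m)$ for some $m<-2n$, and let $P=p^w(x,hD_x)$ be its Weyl quantization. Let $\Lambda$ be an IR-manifold in the tube, that is, a submanifold of real dimension $2n$ on which $\sigma=\sum d\xi_j\wedge dx_j$ is real and non-degenerate. With $\mu=|\sigma^n|/n!$, put
$$I(\Lambda,p)=\int_\Lambda\log|p|\,\mu(d\rho).\tag{0.1}$$
Theorem 3.6 of [MeSj] states that
$$\log|\det P|\le(2\pi h)^{-n}\big(I(\Lambda,p)+o(1)\big),\qquad h\to0,\tag{0.2}$$
for a class of deformations $\Lambda$ of $\mathbf R^{2n}$ which need be neither small nor analytic. We reprove this theorem in full; the precise statement is Theorem 4.3. The variational problem for $I(\Lambda,p)$, studied in the later sections of [MeSj], is not discussed here.

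The proof in [MeSj] associates to $\Lambda$ a weighted space of entire functions and obtains a complete asymptotic description of its Bergman projection. This takes almost holomorphic extensions, complex stationary phase, a class of negligible operators, commutator estimates for the inverse of the $\bar\partial$-Laplacian and a homotopy argument. A Toeplitz calculus is then set up, and a regularized determinant is differentiated along a path of elliptic operators. More direct constructions of Bergman kernel expansions have since appeared [BeBeSj], [HiSt], but substituting them would leave the $\bar\partial$-estimates and the operator calculus in place. We know of no other proof of (0.2).

We keep the weighted space, but we construct no approximate projection and no parametrix. Let $e_z$ be the vector that represents weighted evaluation at $z\in\mathbf C^n$. The continuous form of Hadamard's inequality reads
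$$\log|\det P|\le\int\|e_z\|^2\log\frac{\|P^*e_z\|}{\|e_z\|}\,L(dz).\tag{0.3}$$
Two observations make this sufficient. First, because (0.3) involves the adjoint, it only calls for a bound on $Pu$ at the single point $z$, and one change of contour provides that. Second, only an upper bound on $\|e_z\|^2$ has to be proved by hand. The matching lower bound is forced by the fact that the trace of one auxiliary operator does not depend on the norm.

Several ingredients are borrowed. The weighted spaces and the contour come from [Sj1], [Sj2], [MeSj] (see also [HiSj]), and the reduction to bounded perturbations of the weight is also made in [MeSj]. Proposition 2.1 is a pointwise version of the quantization-multiplication formula of [CoFe], [Sj3]. Inequality (0.3) is a case of the Berezin–Lieb inequality [Bz], [Li]. Lemma 3.1 is Berman's local Morse inequality [Be1]. The principle that this inequality and the total mass together give $L^1$ convergence is from section 2 of [Be2], where the manifold is compact and the mass is supplied by Demailly's dimension asymptotics. Our contribution is to replace that dimension count by the trace of an operator with holomorphic symbol, and to combine it with (0.3). All these ingredients are proved below.

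The sections are as follows:

1. Weyl operators in Bargmann coordinates.
2. A pointwise estimate.
3. The Bergman density.
4. The bound on the determinant.

## 1. Weyl operators in Bargmann coordinates.

Throughout, $m<-2n$ is fixed and $0<h\le1$. We write $\langle z\rangle=(1+|z|^2)^{1/2}$, $z\cdot\zeta=\sum z_j\zeta_j$, and $L(dz)$ for Lebesgue measure on $\mathbf C^n$. Besides the elementary properties of traces and Fredholm determinants [GoKr], we quote two standard facts.

(A) If $a\in C^\infty(\mathbf R^{2n})$ and all its derivatives are integrable, then $a^w(x,hD_x)$ is of trace class on $L^2(\mathbf R^n)$, with trace $(2\pi h)^{-n}\int a(\rho)\,d\rho$. See [DiSj], chapter 9.

(B) For a suitable constant $C_h>0$, the Bargmann transform
$$Tv(z)=C_h\int e^{-(z\cdot z-2\sqrt2\,z\cdot x+x\cdot x)/2h}\,v(x)\,dx$$
is unitary from $L^2(\mathbf R^n)$ onto the space $H_0$ of entire functions in $L^2(e^{-|z|^2/h}L(dz))$. Polynomials are dense in $H_0$. See [Ba].

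On $\mathbf C^{2n}$ we use the coordinates
$$z=\frac{x-i\xi}{\sqrt2},\qquad\zeta=\frac{x+i\xi}{\sqrt2}.\tag{1.1}$$
Then $\sigma=i\sum dz_j\wedge d\zeta_j$, and $\mathbf R^{2n}=\{\zeta=\bar z\}$, with $dx\,d\xi=2^nL(dz)$. Fix a bounded open set $V\subset\mathbf C^n$ and a compact convex set $K$ with $0\in K\subset V$. Put
$$\Omega=\{(z,\bar z+\eta);\ z\in\mathbf C^n,\ \eta\in V\},$$
and let $\mathcal A$ be the space of holomorphic functions on $\Omega$ that are $\mathcal O(\langle z\rangle^m)$.

For $a\in\mathcal A$, put $\operatorname{Op}(a)=Ta^w(x,hD_x)T^{-1}$. By Cauchy's inequalities and (A), this operator is of trace class on $H_0$, and
$$(\pi h)^n\operatorname{tr}\operatorname{Op}(a)=\int a(z,\bar z)\,L(dz).\tag{1.2}$$

To get its kernel, we write the definition of the Weyl quantization as an integral of unitary reflections [Gr]:
$$a^w(x,hD_x)=(\pi h)^{-n}\int a(\rho)R_\rho\,d\rho,\qquad R_{(x_0,\xi_0)}v(x)=e^{2i(x-x_0)\cdot\xi_0/h}v(2x_0-x).$$
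With $y=(x_0-i\xi_0)/\sqrt2$, the substitution $x\mapsto2x_0-x$ gives $TR_{(x_0,\xi_0)}v(z)=e^{2(z-y)\cdot\bar y/h}\,Tv(2y-z)$. Hence
$$\operatorname{Op}(a)u(z)=\Big(\frac2{\pi h}\Big)^n\int e^{2(z-y)\cdot\bar y/h}\,a(y,\bar y)\,u(2y-z)\,L(dy).\tag{1.3}$$
If $u$ is a polynomial and $a$ is replaced by $1$, the right hand side equals $u(z)$. Indeed, with $y=z+s$, it is the mean of the entire function $s\mapsto e^{-2s\cdot\bar z/h}u(z+2s)$ against a radial Gaussian of mass one.

Both (1.2) and (1.3) will be deformed by means of the following lemma.

**Lemma 1.1.** *Let $G\in\mathcal A$. Let $\psi:\mathbf C^n\to\mathbf C^n$ be smooth with bounded gradient, and assume that $t\psi(y)\in V$ for all $y$ and all $0\le t\le1$. Then*
$$\int G(y,\bar y)\,L(dy)=\int G(y,\bar y+\psi(y))\det(1+\partial_{\bar y}\psi)\,L(dy).$$

**Proof.** The form $G(y,\theta)\,dy\wedge d\theta$ is holomorphic of degree $2n$, hence closed. Pull it back by $(t,y)\mapsto(y,\bar y+t\psi(y))$ and apply Stokes' formula on $[0,1]\times\{|y|\le r\}$. On the faces $t=0,1$ the pull-back is $G\det(1+t\partial_{\bar y}\psi)\,dy\wedge d\bar y$. The lateral face contributes $\mathcal O(r^{2n-1+m})$, which tends to $0$ as $r\to\infty$. #

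*Definition.* A weight $\varphi(z)=|z|^2+f(z)$, with $f\in C^\infty(\mathbf C^n;\mathbf R)$, is *admissible* if $\partial_zf$ takes its values in $K$, $\nabla^2f$ is bounded, and $\varphi$ is plurisubharmonic.

For such a weight and a function $a$ on $\Omega$, we put
$$a_\varphi(z)=a(z,\partial_z\varphi(z)),\qquad D_\varphi(z)=\det\big(\partial_{z}\partial_{\bar z}\varphi(z)\big).$$
The function $D_\varphi$ is bounded and non-negative.

## 2. A pointwise estimate.

In this section and the next, $\varphi=|z|^2+f$ is admissible and $f$ *is bounded*. Constants may depend on $\varphi$ and on the symbols, but not on $h$, $z$ or $u$.

Let $H_\varphi$ be the space $H_0$ with the norm
$$\|u\|^2=\int|u(z)|^2e^{-\varphi(z)/h}L(dz).$$
For each $h$ this is equivalent to the original norm, so traces and determinants are the same in $H_\varphi$ as in $H_0$. From now on, adjoints and the scalar product $(u|v)$ are those of $H_\varphi$. Define $e_z\in H_\varphi$ by
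$$(u|e_z)=u(z)e^{-\varphi(z)/2h},\qquad u\in H_\varphi .$$
Since $1\in H_\varphi$, we have $e_z\neq0$. By the definition of the norm,
$$\int|(u|e_z)|^2L(dz)=\|u\|^2.\tag{2.1}$$
Polarizing (2.1) and using the singular value decomposition, we get for every trace class operator $A$,
$$\operatorname{tr}A=\int(Ae_z|e_z)\,L(dz).\tag{2.2}$$

**Proposition 2.1.** *If $a\in\mathcal A$ and $A=\operatorname{Op}(a)$, then*
$$\big\|A^*e_z-\overline{a_\varphi(z)}\,e_z\big\|\le Ch^{(1-n)/2}\langle z\rangle^m.\tag{2.3}$$

**Proof.** By duality and density, it is enough to show that for every polynomial $u$,
$$|Au(z)-a_\varphi(z)u(z)|\,e^{-\varphi(z)/2h}\le Ch^{(1-n)/2}\langle z\rangle^m\|u\|.\tag{2.4}$$
Fix $z$. By (1.3) and the remark after it,
$$Au(z)-a_\varphi(z)u(z)=\Big(\frac2{\pi h}\Big)^n\int G(y,\bar y)\,L(dy),$$
where
$$G(y,\theta)=e^{2(z-y)\cdot\theta/h}\big(a(y,\theta)-a_\varphi(z)\big)u(2y-z).$$
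On $\Omega$ this function has Gaussian decay in $y$, so it belongs to $\mathcal A$.

Choose $\delta>0$ so small that the compact convex set $K'=K+\{|\eta|\le\delta\}$ lies in $V$. Write $y=z+s$ and apply Lemma 1.1 with
$$\psi(z+s)=\int_0^1(\partial_zf)(z+2ts)\,dt+\delta\,\frac{\bar s}{\langle s\rangle}\in K'.$$
The gradient of $\psi$, and hence the Jacobian in the lemma, is bounded uniformly in $z$. The new contour is $\theta(s)=\bar z+\bar s+\psi(z+s)$. Since $\frac d{dt}f(z+2ts)=4\operatorname{Re}\big(s\cdot(\partial_zf)(z+2ts)\big)$, we have
$$4\operatorname{Re}(s\cdot\theta(s))=\varphi(z+2s)-\varphi(z)+4\delta\frac{|s|^2}{\langle s\rangle}.\tag{2.5}$$
Moreover $\theta(0)=\partial_z\varphi(z)$, and Cauchy's inequalities give $\nabla a(y,\bar y+\eta)=\mathcal O(\langle y\rangle^m)$ for $\eta\in K'$. Integrating along $t\mapsto(z+ts,\theta(ts))$ and using $\langle z+ts\rangle^m\le C\langle z\rangle^m\langle s\rangle^{|m|}$, we get
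$$|a(z+s,\theta(s))-a_\varphi(z)|\le C|s|\langle s\rangle^{|m|}\langle z\rangle^m.\tag{2.6}$$
By (2.5) and (2.6), the left hand side of (2.4) is at most
$$Ch^{-n}\langle z\rangle^m\int\Big(|s|\langle s\rangle^{|m|}e^{-2\delta|s|^2/(h\langle s\rangle)}\Big)\,|u(z+2s)|\,e^{-\varphi(z+2s)/2h}\,L(ds).$$
The substitution $s=\sqrt h\,s'$, with $\langle\sqrt h\,s'\rangle\le\langle s'\rangle$, shows that the factor in parentheses has $L^2$ norm $\mathcal O(h^{(n+1)/2})$. The Cauchy–Schwarz inequality now gives (2.4). #

## 3. The Bergman density.

Put $b_h(z)=(\pi h)^n\|e_z\|^2$.

**Lemma 3.1.** *We have $b_h(z)\le C$, and $\limsup_{h\to0}b_h(z)\le D_\varphi(z)$ for every $z$.*

**Proof.** Fix $z$ and put
$$M(s)=\frac1{2\pi}\int_0^{2\pi}\varphi(z+e^{it}s)\,dt-\varphi(z).$$
For entire $u$, Jensen's inequality and the plurisubharmonicity of $\log|u|$ give
$$\frac1{2\pi}\int_0^{2\pi}\big(|u|^2e^{-\varphi/h}\big)(z+e^{it}s)\,dt\ \ge\ |u(z)|^2e^{-\varphi(z)/h}\,e^{-M(s)/h}.$$
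Integrating in $s$, we obtain $\|u\|^2\ge|(u|e_z)|^2\int e^{-M(s)/h}L(ds)$. For $u=e_z$ this says that
$$b_h(z)\int e^{-M(\sqrt h\,s)/h}\,L(ds)\le\pi^n.\tag{3.1}$$
Averaging over circles removes the linear terms and the pluriharmonic quadratic terms from the Taylor expansion of $\varphi$. Thus $M(\sqrt h\,s)/h\le C|s|^2$, which gives the first bound. Also $M(\sqrt h\,s)/h\to\sum\partial_{z_j}\partial_{\bar z_k}\varphi(z)\,s_j\bar s_k$ as $h\to0$. By Fatou's lemma, the lower limit of the integral in (3.1) is at least $\pi^n/D_\varphi(z)\in\,]0,+\infty]$. This gives the second bound. #

We now compute one trace in two ways, to see that this upper bound is attained in the mean.

**Proposition 3.2.** *As $h\to0$,*
$$\int|b_h(z)-D_\varphi(z)|\,\langle z\rangle^m\,L(dz)\to0.$$

**Proof.** On $\Omega$ we have $z\cdot\zeta=|z|^2+\mathcal O(|z|)$, and so
$$r^2+z\cdot\zeta=(r^2+|z|^2)\big(1+\mathcal O(1/r)\big).$$
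Fix $r$ large. Then $q=(r^2+z\cdot\zeta)^{m/2}$ belongs to $\mathcal A$, and $\omega:=\operatorname{Re}q_\varphi$ satisfies $C^{-1}\langle z\rangle^m\le\omega\le C\langle z\rangle^m$.

By (1.2) and Lemma 1.1 with $\psi=\partial_zf$,
$$(\pi h)^n\operatorname{tr}\operatorname{Op}(q)=\int q_\varphi D_\varphi\,L(dz).$$
On the other hand, (2.2), (2.3) and the bound $\|e_z\|\le Ch^{-n/2}$ of Lemma 3.1 give
$$(\pi h)^n\operatorname{tr}\operatorname{Op}(q)=\int q_\varphi b_h\,L(dz)+\mathcal O(\sqrt h).$$
Subtracting and taking real parts, we get $\int\omega\,(D_\varphi-b_h)\,L(dz)=\mathcal O(\sqrt h)$. Therefore
$$\int\omega\,|b_h-D_\varphi|\,L(dz)=2\int\omega\,(b_h-D_\varphi)_+\,L(dz)+\mathcal O(\sqrt h).$$
The right hand side tends to $0$ by Lemma 3.1 and dominated convergence. #

## 4. The bound on the determinant.

**Lemma 4.1.** *Let $H_\varphi$ be as in section 2. If $P$ is invertible on $H_\varphi$ and $P-1$ is of trace class, then (0.3) holds.*

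**Proof.** Let $(u_j)$ be an orthonormal basis of eigenvectors of $PP^*$, with eigenvalues $\lambda_j>0$. Then $\sum|\log\lambda_j|<\infty$, and (2.1) gives
$$2\log|\det P|=\sum_j\log\lambda_j=\int\sum_j|(u_j|e_z)|^2\log\lambda_j\;L(dz).$$
The numbers $|(u_j|e_z)|^2/\|e_z\|^2$ have sum $1$, and $\sum\lambda_j|(u_j|e_z)|^2=\|P^*e_z\|^2$. By concavity of the logarithm, the integrand is at most $\|e_z\|^2\log(\|P^*e_z\|^2/\|e_z\|^2)$. #

**Proposition 4.2.** *Let $p-1\in\mathcal A$ and $P=1+\operatorname{Op}(p-1)$. For every admissible weight $\varphi=|z|^2+f$,*
$$\limsup_{h\to0}\,(\pi h)^n\log|\det P|\le\int\log|p_\varphi|\;D_\varphi\,L(dz).\tag{4.1}$$

**Proof.** For $0<\epsilon\le1$, put $g=|p_\varphi|+\epsilon\langle z\rangle^m$. Since $p-1\in\mathcal A$, we have
$$g\ge1/C_\epsilon,\qquad|\log g|\le C_\epsilon\langle z\rangle^m,\tag{4.2}$$
with $C_\epsilon$ independent of the admissible weight. We shall prove that
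$$\limsup_{h\to0}\,(\pi h)^n\log|\det P|\le\int\log\big(|p_\varphi|+\epsilon\langle z\rangle^m\big)\,D_\varphi\,L(dz).\tag{4.3}$$
Then (4.1) follows by monotone convergence as $\epsilon\searrow0$.

Suppose first that $f$ is bounded. We may disregard the values of $h$ for which $\det P=0$. By Proposition 2.1,
$$\frac{\|P^*e_z\|}{\|e_z\|}\le g(z)+C\sqrt h\,\langle z\rangle^m\,b_h(z)^{-1/2}.$$
Insert this in (0.3), and use $\log(g+t)\le\log g+t/g$ together with (4.2) and $b_h\le C$:
$$(\pi h)^n\log|\det P|\le\int b_h\log g\;L(dz)+C\sqrt h\int\frac{\sqrt{b_h}}{g}\langle z\rangle^mL(dz)=\int b_h\log g\;L(dz)+\mathcal O_\epsilon(\sqrt h).$$
By (4.2) and Proposition 3.2, the last integral converges to $\int D_\varphi\log g\,L(dz)$. This proves (4.3) for bounded $f$.

For general $f$ and $0<\tau\le1$, put
$$f_\tau=\chi_\tau(f),\qquad\chi_\tau(t)=\frac{c_\tau}\tau\arctan(\tau t),\qquad c_\tau=\frac1{1+\tau\sup|\partial_zf|^2}.$$
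Then $f_\tau$ is bounded, $0<\chi_\tau'\le c_\tau\le1$ and $|\chi_\tau''|\le c_\tau\tau$. Hence $\partial_zf_\tau=\chi'_\tau(f)\,\partial_zf\in K$, and $\nabla^2f_\tau$ is bounded uniformly in $\tau$. Since $\partial_z\partial_{\bar z}f\ge-1$ as a Hermitian matrix,
$$1+\partial_z\partial_{\bar z}f_\tau\ge1-c_\tau-c_\tau\tau\sup|\partial_zf|^2=0.$$
So $|z|^2+f_\tau$ is admissible, and (4.3) holds for this weight. The left hand side of (4.3) does not involve the weight. As $\tau\to0$, the first and second derivatives of $f_\tau$ converge pointwise to those of $f$. By (4.2) and dominated convergence, we obtain (4.3) for $\varphi$. #

It remains to translate this into the geometric language of [MeSj].

**Theorem 4.3.** *Let $W\subset\mathbf R^{2n}$ be bounded and open, let $\widetilde W\subset\subset W$ be an open convex neighborhood of $0$, and let $m<-2n$. Assume the following.*

*(i) The function $p$ is holomorphic in $\mathbf R^{2n}+iW$, and $p(\rho)=1+\mathcal O(\langle\rho\rangle^m)$ there.*

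*(ii) $F\subset\mathbf C^{2n}$ is a complex Lagrangian subspace with $\frac1{2i}\sigma(v,\bar v)<0$ for $0\ne v\in F$, and $\ell:\mathbf R^{2n}\to F$ is smooth and bounded with all its derivatives.*

*(iii) With $\Lambda_t=\{\rho+t\ell(\rho);\ \rho\in\mathbf R^{2n}\}$, the manifold $\Lambda=\Lambda_1$ is IR and lies in $\mathbf R^{2n}+i\widetilde W$, and $\sigma|_{\Lambda_t}$ is non-degenerate for $0\le t\le1$.*

*Then $\sigma|_{\Lambda_t}$ is real for $0\le t\le 1$, and*
$$\limsup_{h\to0}\,(2\pi h)^n\log|\det p^w(x,hD_x)|\le\int_\Lambda\log|p|\,\mu(d\rho).\tag{4.4}$$

**Proof.** By (ii), $F$ meets $\{x=0\}$ only at the origin, and so has the form $\{\xi=(S-iB)x\}$, with $S,B$ real symmetric and $B>0$. The real canonical transformation
$$(x,\xi)\mapsto\big(B^{1/2}x,\ B^{-1/2}(\xi-Sx)\big)$$
maps it to $\{\xi=-ix\}$. On Weyl operators this transformation acts by a unitary conjugation, namely multiplication by $e^{-iSx\cdot x/2h}$ followed by a linear change of variables. It preserves the form of the hypotheses and both sides of (4.4). We may therefore assume that $F=\{\xi=-ix\}$, which is $\{z=0\}$ in the coordinates (1.1).

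Every point of $\mathbf C^{2n}$ is uniquely a sum $(z,\bar z)+(0,\eta)$ of a real point and a point of $F$. Its imaginary part in the coordinates $(x,\xi)$ is an invertible real linear function of $\eta$. Under this linear map, $W$ and the closure of $\widetilde W$ correspond to sets $V$ and $K$ as in section 1. The tube becomes $\Omega$, we have $p-1\in\mathcal A$, and
$$\Lambda_t=\{(z,\bar z+t\eta(z));\ z\in\mathbf C^n\},$$
where $\eta:\mathbf C^n\to K$ is smooth with bounded gradient.

With $z$ as parameter,
$$\sigma|_\Lambda=i\sum dz_j\wedge d\bar z_j-i\,d(\eta\cdot dz).$$
This form is real, so $\operatorname{Re}(\eta\cdot dz)$ is closed. Hence $2\operatorname{Re}(\eta\cdot dz)=df$ for some real $f$, which means that $\eta=\partial_zf$. It follows that
$$\sigma|_{\Lambda_t}=i\partial\bar\partial(|z|^2+tf),$$
which is real. The corresponding Hermitian matrix is the identity at $t=0$ and never degenerates, so it is positive definite at $t=1$.

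Thus $\varphi=|z|^2+f$ is admissible and $\Lambda=\{\zeta=\partial_z\varphi(z)\}$. On $\Lambda$ we have $p=p_\varphi$ and $\mu=2^nD_\varphi L(dz)$. Multiplying (4.1) by $2^n$ gives (4.4). #

*Remark.* Inequality (4.4) is (0.2), written so that the finiteness of $I(\Lambda,p)$ need not be known in advance. In [MeSj] the non-degeneracy in (iii) is assumed to be uniform, which we did not need. Proposition 4.2 also allows the Levi form of $\varphi$ to degenerate, and requires no bounds on its derivatives beyond the second order.
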